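\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\title{The exact minimum output entropy of channels from free orthogonal quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the least entangled vectors in every irreducible subrepresentation of a tensor product of two irreducible representations of $O_N^+$, for all $N\ge3$. This gives the exact minimum output entropy of the associated quantum channels. We also determine the maximal multiplicity of the largest Schmidt coefficient, with an application to $d$-positive maps, and we show that the analogue of the Lieb--Solovej majorization theorem fails for these channels.
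\end{abstract}

\maketitle

\section{Introduction}

The entanglement of a unit vector in a tensor product of two Hilbert spaces is commonly measured by the Shannon entropy of its Schmidt coefficients. The minimum of this entropy over a subspace is the {\it minimum output entropy} (MOE) of the quantum channel which the subspace defines. Since one has to minimize a concave function, the MOE is seldom known exactly.

Some of the best known exact results come from group symmetry. Lieb and Solovej \cite{LS14,LS16} showed, for the cloning channels between symmetric powers, that the output of a coherent state majorizes every other output. Reuvers \cite{Re26} recently did the same for the channels that add or remove a box of a Young diagram, and observed that majorization fails for some other $U(d)$-covariant channels.

Brannan and Collins \cite{BC18} introduced a family of subspaces with {\it quantum} group symmetry. Let $H_0,H_1,\dots$ be the irreducible representations of the free orthogonal quantum group $O_N^+$, $N\ge3$. For $k=l+m-2r$ with $0\le r\le\min\{l,m\}$ there is an equivariant isometry $\alpha_k^{l,m}:H_k\to H_l\otimes H_m$. Building on Vergnioux's property of rapid decay \cite{Ve07}, they proved that the largest Schmidt coefficient occurring in its range is $1/\Theta$, where $\Theta=\theta_q(k,l,m)/[k+1]_q$. They also showed that, for $r\geq1$, this value can occur with multiplicity at least $(N-2)(N-1)^{r-1}$. They deduced that the MOE is at least $\log\Theta$, and asked how tight this bound is. Brannan, Collins, Lee and Youn \cite{BCLY20} showed that it is asymptotically sharp when $(k,l,m)$ is fixed and $N\to\infty$. In the same regime, Youn \cite{Yo21} computed the capacities up to $O(N^{-1}\log N)$. To our knowledge, the exact MOE was known only in degenerate cases.

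In this paper we solve the minimization problem for all values of the parameters: {\it for every $N\ge3$ and every admissible triple $(k,l,m)$, the alternating tensor $e_1\otimes e_2\otimes e_1\otimes\cdots\in H_k$ minimizes the output entropy}. Theorem \ref{main} describes all minimizing vectors, and Corollary \ref{moe} gives the MOE as the entropy of an explicit matrix. In particular the bound $\log\Theta$ is attained only if $k=0$ or $r=0$, and the MOE equals $\log\dim H_r$ up to $O(N^{-3})$, uniformly in $(k,l,m)$. We also replace the multiplicity $(N-2)(N-1)^{r-1}$ by the optimal one, which is larger by a factor exponential in $r$ (Theorem \ref{mult}).

The natural stronger statement, that the minimizing output majorizes all others, is false (Proposition \ref{nomaj}). Our proof therefore takes a different route from that of Lieb and Solovej. The tensor leg of the input at distance $j$ from a distinguished cut affects the output with a weight of order $q^{j^2}$, where $q+q^{-1}=N$. We replace the two halves of the input by random elementary tensors, indexed by the vertices of a tree. Concavity gives a gain at each distance, and a planarity argument removes the error terms that could compete with it. Entanglement across the cut itself is excluded by a gain of order $\eps\log(1/\eps)$. All constants are tracked explicitly in order to reach $N=3$.

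Section \ref{prelim} fixes notation and expresses the channels through creation operators. Section \ref{least} contains the main results. Section \ref{ap} treats the consequences for channels and positive maps, and the failure of majorization.

\section{Preliminaries}\label{prelim}

\subsection{Entropy}
Logarithms are natural, and $H(\rho)=-\Tr\rho\log\rho$. The Schmidt coefficients $\lambda_1\ge\lambda_2\ge\cdots$ of a unit vector are the eigenvalues of its reduced state. By concavity, the MOE $H_{\min}(\Phi)=\min_\rho H(\Phi(\rho))$ of a channel is attained at a pure state.

We use three standard facts. The logarithm is operator monotone. The relative entropy $\Tr(A\log A-A\log B-A+B)$ of positive matrices is nonnegative, and does not increase under a measurement \cite{Li75}. Finally, a state $\rho$ on $K\otimes\C^N$ satisfies $\rho\le N\,(\Tr_{\C^N}\rho)\otimes1$.

\subsection{Representations of $O_N^+$}
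The facts recalled here can be found in \cite{Ba96,KL94} and \cite[Section 2]{BC18}. Let $N=q+q^{-1}\ge3$ with $0<q<1$, and write $[j]=[j]_q=(q^{-j}-q^j)/(q^{-1}-q)$. Put $H_1=\C^N$ and $T=\sum_ie_i\otimes e_i$. A {\it planar map} is a linear combination of compositions of insertions of $T$ and contractions $T^*$ of adjacent tensor legs.

The space $H_j\subseteq H_1^{\otimes j}$ is the joint kernel of the adjacent contractions. The Jones--Wenzl projection $p_j$ onto $H_j$ is a planar map. The dimensions $d_j=\dim H_j=[j+1]$ satisfy
\[
N^{-1}d_j\le d_{j-1}\le qd_j\quad(j\geq1),\qquad d_{i+j}=d_id_j-d_{i-1}d_{j-1}.
\]
If $\Tr_{>j}$ is the trace over all legs but the first $j$, then $\Tr_{>j}\,p_i=(d_i/d_j)p_j$.

Define an antiunitary involution by $(u_1\otimes\cdots\otimes u_j)^\dagger=\bar u_j\otimes\cdots\otimes\bar u_1$. It preserves $H_j$. We identify a tensor $u\otimes w$ with the operator $\kb{u}{w^\dagger}$, and let $T_j\in H_1^{\otimes2j}$ correspond to the identity of $H_1^{\otimes j}$.

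A triple $(k,l,m)$ is {\it admissible} if $k=a+b$, $l=a+r$ and $m=b+r$ for integers $a,b,r\ge0$. We keep this notation throughout, and put
\[
n=\min\{a,r\},\qquad n'=\min\{b,r\},\qquad
\Theta=\frac{[r]!\,[a]!\,[b]!\,[k+r+1]!}{[l]!\,[m]!\,[k+1]!}.
\]
The intertwiner $A=(p_l\otimes p_m)(1\otimes T_r\otimes1)$, defined on $H_a\otimes H_b$, satisfies $A^*A\xi=\Theta\xi$ for $\xi\in H_k$. By definition $\alpha_k^{l,m}=\Theta^{-1/2}A|_{H_k}$. If $\xi$ corresponds to $X:H_b\to H_a$, then $A\xi$ corresponds to
\[
Y(X)=p_l(X\otimes1_{H_r})p_m .
\]

We normalize traces by $\tau=\Tr/d_r$ on every space. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to $\tau$, whereas $\|\cdot\|_\HS$ refers to $\Tr$. With $Z=\Theta/d_r$ we have
\begin{equation}\label{iso}
\tau(Y(X')^*Y(X))=Z\Tr(X'^*X)\qquad(X\in H_k,\ X'\in H_a\otimes H_b).
\end{equation}
For a unit vector $X\in H_k$, the entanglement entropy of $\alpha_k^{l,m}(X)$ is therefore
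\begin{equation}\label{ent}
\log\Theta+Z^{-1}\mc E(Y(X)),\qquad\text{where }\ \mc E(Y)=-\tau(Y^*Y\log Y^*Y).
\end{equation}
The case $r=0$ is trivial, so we assume $r\ge1$ until Theorem \ref{main}.

\subsection{Creation operators}
For $\eta\in H_j$ let $S_\eta:H_i\to H_{j+i}$ be given by $S_\eta\omega=p_{j+i}(\eta\otimes\omega)$. These are the creation operators of the Temperley--Lieb subproduct system studied in \cite{HN21}. For $u,v\in H_1$, the Wenzl recursion reads
\begin{equation}\label{wenzl}
S_u^*S_v=\langle u|v\rangle-\frac{[i]}{[i+1]}S_{\bar u}S_{\bar v}^*\quad\text{on }H_i .
\end{equation}
In particular $S_u^*S_u\ge1-q$ for a unit vector $u$.

A {\it word} of length $|x|=j$ is a tensor $x=x_1\otimes\cdots\otimes x_j$ of unit vectors with $x_{i+1}\perp\bar x_i$. It lies in $H_j$, and $x_{\le i}$ denotes its initial segment of length $i$. For $j\le r$ and $\rho\in\mc B(H_j)$ put
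\[
\sigma(\rho)=p_r(\rho\otimes1)p_r\in\mc B(H_r).
\]
The map $\sigma$ is positive and unital, and $\tau(\sigma(\rho))=\Tr(\rho)/d_j$. For a word we write $\sigma(x)=\sigma(\kb xx)=S_xS_x^*$.

The next lemma is a special case of known formulas for Jones--Wenzl projections (see \cite{FK97,Mo15}), and is analogous to the normal ordering formula in \cite{LS14}. We include a proof.

\begin{lemma}\label{jw}
Let $E_j$ be the compression of $1^{\otimes(a-j)}\otimes T_jT_j^*\otimes1^{\otimes(r-j)}$ to $H_1^{\otimes a}\otimes H_r$. Then $p_{a+r}$ is the compression of $\sum_{j=0}^n(-1)^jc_jE_j$ to $H_a\otimes H_r$, where
\[
c_j=c_j(a,r)=\prod_{i=0}^{j-1}\frac{[a-i][r-i]}{[i+1][a+r-i]}.
\]
Equivalently, for $\eta,\eta'\in H_a$ we have on $H_r$
\begin{equation}\label{gram}
S_\eta^*S_{\eta'}=\sum_{j=0}^n(-1)^jc_j\,\sigma\big(\Tr_{>j}\kb{\eta^\dagger}{\eta'^\dagger}\big).
\end{equation}
\end{lemma}

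\begin{proof}
The only planar diagrams that survive compression to $H_a\otimes H_r$ are those defining the $E_j$. So such an expansion exists. It suffices to compute its coefficients when $\eta=\eta'=x^\dagger$ for a word $x$, because the $\sigma(x_{\le j})$ are linearly independent. (Test them on words that branch off from $x$ orthogonally.)

Write $x=\bar v\otimes w$, so that $S_\eta=S_{w^\dagger}S_v$. Iterating \eqref{wenzl} gives $S_v^*S_{w_{\le j}}=\pm\frac{[r-j+1]}{[r+1]}S_{x_{\le j}}S^*_{\bar x_{j+1}}$. Hence
\[
S_v^*S_{w_{\le j}}S_{w_{\le j}}^*S_v=\frac{[r-j+1]}{[r+1]^2}\Big([r-j+1]\sigma(x_{\le j})-[r-j]\sigma(x_{\le j+1})\Big).
\]
The coefficients are thus determined, by induction on $a$, through
\[
c_j(a,r)=\frac{[r-j+1]}{[r+1]^2}\Big([r-j+1]c_j(a-1,r+1)+[r-j+2]c_{j-1}(a-1,r+1)\Big).
\]
The stated product solves this recursion, since $[r-j+1][a-j]+[j][a+r-j+1]=[a][r+1]$.
\end{proof}

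\subsection{Size of the coefficients}
Put $t_j=q^{2j+1}/(1-q^{2j+2})$, $\bar c_s=t_0\cdots t_{s-1}$ and $w_j=c_j^2/d_j$. For $j<n$ we have
\[
\frac{c_{j+1}}{c_j}=t_j\,\frac{(1-q^{2(a-j)})(1-q^{2(r-j)})}{1-q^{2(a+r-j)}}\le t_j .
\]
Thus $c_s\le\bar c_s$ and $w_{j+1}\le qt_j^2w_j$. For $s<n$ we also get $c_s\ge\bar c_s\prod_{i\ge2}(1-q^{2i})^2\ge0.95\,\bar c_s$. If $a\geq 1$, then $c_1=[a][r]/[a+r]\ge1/N$.

The numbers $q$, $Nq=1+q^2$ and $Nt_j$ decrease with $N$, and $t_{j+1}\le q^2t_j$. Evaluating at $N=3$ gives the following bounds for all $N\ge3$, which we use freely. Unmarked sums run over $1\le j\le n$.
\begin{gather*}
q^2\le0.146,\quad t_0=(N^2-4)^{-1/2}\le c:=5^{-1/2},\quad t_1\le0.057,\quad Nt_1\le0.171,\quad t_2\le0.0082,\\
\Lambda:=(1-c)^{-1}\le1.81,\quad\log\Lambda\le0.593,\quad Nw_1\le\tfrac15,\quad\textstyle\sum_{j\ge2}\sqrt{w_j}\le0.0355\sqrt{w_1},\\
\textstyle N\sum\frac{w_{j+1}}{w_j}\le0.00381,\quad\sum w_j^{1/4}\le0.611,\quad\sum c_j\sqrt{d_j}\le0.86,\quad\sqrt N\big(\sum c_j\big)^2\le0.39.
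\end{gather*}

Let $\kappa=\sqrt{0.1714/N}$. For $\rho\in\mc B(H_j)$ we have
\begin{equation}\label{hs}
c_j\|\sigma(\rho)\|_2\le\sqrt{w_j}\,\|\rho\|_\HS,\qquad c_1\|\sigma(\rho)\|_2\le\kappa\|\rho\|_\HS\ \text{ if $j=1$ and }\Tr\rho=0.
\end{equation}
The first bound follows from $\sigma(\rho)^*\sigma(\rho)\le\sigma(\rho^*\rho)$. For the second, \eqref{iso} for the triple $(2,r,r)$ gives $\|\sigma(\rho)\|_2^2=\frac{[r+2]}{[2][3][r]}\|\rho\|^2_\HS$. Now use $c_1\le q^r[r]$ and $q^{2r}[r][r+2]\le(1-q^2)^{-2}$.

To a unit vector $\eta\in H_a$ we attach the states $\rho_j=\Tr_{>j}\kb{\eta^\dagger}{\eta^\dagger}$ on $H_j$ and the operators
\[
G=S_\eta^*S_\eta=\sum_{j=0}^n(-1)^jc_j\sigma(\rho_j),\qquad D=1-G .
\]
Since $\rho_{j+1}\le N\rho_j\otimes1$, the terms $c_j\sigma(\rho_j)$ with $j\ge1$ decrease. Therefore
\begin{equation}\label{D}
0\le(c_1-Nc_2)\sigma(\rho_1)\le D\le c_1\sigma(\rho_1),\qquad\tau(D^2)\le w_1 .
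\end{equation}
Moreover $\tau(D)=1-d_l/(d_ad_r)\le q^2$, independently of $\eta$. Primes denote the corresponding objects for $b$ and a unit vector $\zeta\in H_b$. As $Y(\kb\eta\zeta)=S_\eta S_\zeta^*$, the nonzero squared singular values of this operator are the eigenvalues of $GG'$. If $x$ is a word of length $n$ we write $G_x=\sum_{j=0}^n(-1)^jc_j\sigma(x_{\le j})$. We define $G'_y$ in the same way for $|y|=n'$.

\section{The least entangled vectors in subrepresentations of $O_N^+$}\label{least}

\subsection{Words and trees}
For a word $x$ with $|x|\le j$, let $\Pi^j_x$ be the projection onto the space of vectors in $H_j$ of the form $x\otimes\omega$. We abbreviate $\Pi_x=\Pi_x^r$.

\begin{lemma}\label{words}
Let $x,y$ be words of lengths $s,s'\in[1,r]$.
\begin{enumerate}
\item $\tau(\Pi_x)\ge0.708/d_s$.
\item If $\rho$ is a state on $H_j$ and $j>s$, then $1-\Tr(\rho\Pi_x^j)\le2N\big(1-\langle x|\Tr_{>s}\rho|x\rangle\big)$. For $j=s+1$, the factor $2N$ can be replaced by $N$.
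\item If $x_1\perp y_1$, then $\|\sigma(y)\sigma(x)\|_1\le q^2(d_sd_{s'})^{-1/2}$ and $\tau(\sigma(x_1)\sigma(y_1))\le q^3/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The allowed vectors $\omega$ form the kernel of a map $H_{r-s}\to H_{r-s-1}$. Hence
\[
\tau(\Pi_x)\ge\frac{d_{r-s}-d_{r-s-1}}{d_sd_{r-s}-d_{s-1}d_{r-s-1}}\ge\frac1{d_s}\cdot\frac{1-q}{1-q/N}\geq\frac{0.708}{d_s}.
\]

(2) The projection $\Pi_x^j$ is the spectral projection of $S_xS_x^*\in\mc B(H_j)$ at $1$. By \eqref{D}, with $(s,j-s)$ in place of $(a,r)$, the operator $1-S_x^*S_x$ lies between $(c_1-Nc_2)S_uS_u^*$ and $c_1S_uS_u^*$, where $u=\bar x_s$. Its nonzero eigenvalues are therefore at least $(1-Nt_1)(1-q)/N\ge1/(2N)$. If $j=s+1$, the only nonzero eigenvalue is $c_1\ge1/N$. So $1-\Pi_x^j\le2N(1-S_xS_x^*)$, with $N$ in place of $2N$ when $j=s+1$.

(3) Write $x=x_1\otimes x'$ and $R_x=\sqrt{[r-1]/[r]}\,S_{\bar x_1}^*S_{x'}$. By \eqref{wenzl}, we have $S_y^*S_x=-R_y^*R_x$ and $R_x^*R_x=S_{x'}^*S_{x'}-S_x^*S_x$. Thus
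\[
\Tr R_x^*R_x=\frac{d_{r-1}}{d_{s-1}}-\frac{d_r}{d_s}=\frac{d_{r-s-1}}{d_{s-1}d_s}\le\frac{q^2d_r}{d_s}.
\]
The first claim follows from the Cauchy--Schwarz inequality. The second then follows from $\|S_{y_1}^*S_{x_1}\|\le q$.
\end{proof}

We next use a version of the path model for the Temperley--Lieb algebra (compare \cite{Jo00}). A {\it framed tree} is a rooted $N$-regular tree whose vertices are words. The root is the empty word, and its children form an orthonormal basis of $H_1$. The children of a vertex $x$ of length $j\geq1$ are the words $x\otimes u$, where $u$ runs over an orthonormal basis of $\bar x_j^\perp$. All these bases can be chosen independently. Given a framed tree, let $\mc A_s\subseteq\mc B(H_r)$ be the unital $*$-algebra generated by the $\sigma(x)$, for vertices $x$ with $|x|\le s$.

\begin{lemma}\label{tree}
Fix a framed tree.
\begin{enumerate}
\item If $L\in\mc A_s$ and $x$ is a vertex with $|x|=\min\{s,j\}$, then $\Tr_{>j}L$ acts as a scalar on the range of $\Pi_x^j$.
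\item For $L\in\mc A_r$, $1\le j\le n$ and $1\le j'\le n'$, define an operator $M_{jj'}$ on $H_1^{\otimes k}$ by
\[
\langle X'|M_{jj'}X\rangle=\tau\big((X'\otimes1)^*E_j(X\otimes L)E'_{j'}\big).
\]
It acts only on the legs $a-j+1,\dots,a+j'$. If $x,y$ are vertices of lengths $j,j'$ with $x_1\ne y_1$, then on these legs $x^\dagger\otimes y$ is an eigenvector, with eigenvalue $\tau(\sigma(x)L\sigma(y))$.
\item The spectrum of $G_xG'_y$, with multiplicities, is the same for all pairs of words with $x_1\perp y_1$. If $n=0$ or $n'=0$, this condition is void.
\end{enumerate}
\end{lemma}

\begin{proof}
Label the edge from $x$ to $x\otimes u$ by $u$, and its reverse by $\bar u$. The labels leaving any vertex then form an orthonormal basis. To a walk we associate the tensor product of its labels. A {\it decorated walk} is obtained from such a tensor by repeatedly inserting $T$.

Contracting two consecutive labels deletes them if they form a backtrack, and gives $0$ otherwise. A contraction involving a leg of an inserted $T$ removes one copy of $T$, possibly with a factor $N$. So a planar map sends a decorated walk to a combination of decorated walks which have the same endpoints and visit no new vertex. Products and partial traces of operators are concatenations and planar maps. Hence the elements of $\mc A_s$, and their partial traces, are combinations of decorated closed walks at the root which stay within distance $s$ of it.

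(1) Compression by $p_j$ kills every term in which an inserted $T$ has both legs in the same half. So $\Tr_{>j}L$ is a combination of operators $p_j(\kb w{w'}\otimes1)p_j$. Here $w,w'$ are walks of the same length $i$ from the root to a common endpoint, within distance $s$ of the root. Suppose that such a term does not vanish on the range of $\Pi_x^j$. Then $w'$ follows $x$ for $\min\{i,|x|\}$ steps. If $i>|x|$, then $|x|=s$, so the next step of $w'$ goes back and has label $\bar x_s$. But this annihilates every $x\otimes\omega\in H_j$. Hence $w'=x_{\le i}$, which forces $w=w'$, and the term acts as the identity on the range of $\Pi_x^j$.

(2) The tensor of $\kb{x^\dagger}{y^\dagger}\otimes L$ is a combination of decorated walks from $x$ to $y$. Its image $M_{jj'}(x^\dagger\otimes y)$ under a planar map has $j+j'$ legs, and $j+j'$ is the distance from $x$ to $y$. It is therefore a multiple of the geodesic $x^\dagger\otimes y$. The eigenvalue is the diagonal matrix entry.

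(3) Any such pair of words lies in some framed tree. The rules above compute $\tau((G_xG'_y)^i)$ without reference to the bases. Finally, the automorphisms of the rooted tree act transitively on such pairs of vertices.
\end{proof}

\subsection{An entropy functional}
For matrices $1-c\le G,G'\le1$ on $H_r$ put $W=G'^{1/2}GG'^{1/2}$, so that $\Lambda^{-2}\le W\le1$. Define
\[
F(G,G')=\tau(2W-W\log W),\qquad K(G,G')=G'^{1/2}(1-\log W)G'^{1/2}.
\]
The function $F$ is symmetric, and $K$ is its gradient in the first variable. Note also that $\log(G'G)=G'^{1/2}(\log W)G'^{-1/2}$.

\begin{lemma}\label{calc}
On this convex domain the following statements hold.
\begin{enumerate}
\item In operator norm, $K$ is $\Lambda^2$-Lipschitz in $G$ and $(2\Lambda\log\Lambda)$-Lipschitz in $G'$. If $G,G'\ge1-t_0$, the spectrum of $K$ lies in an interval of length $1.6\,t_0$.
\item For an increment $(\Delta,\Delta')$, the remainder in the first order Taylor expansion of $F$ has modulus at most $2(\|\Delta\|_2^2+\|\Delta'\|_2^2)$.
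\item $\log(G'G)$ is $\Lambda^{3/2}$-Lipschitz for $\|\cdot\|_2$ in each variable.
\item With $D=1-G$ and $D'=1-G'$,
\[
0\le F(G,G')-F(G,1)-F(1,G')+2\le\tau(DD')\log\Lambda .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The logarithm is $\Lambda^2$-Lipschitz on $\{W\ge\Lambda^{-2}\}$, which gives the first constant. Let $h(x)=x\log x-x$. Then
\[
K=-G^{-1/2}h(G^{1/2}G'G^{1/2})G^{-1/2},\qquad h(1-y)=-1+\sum_{i\ge2}\frac{y^i}{i(i-1)}.
\]
Estimating term by term gives the second constant, both in operator norm and in $\|\cdot\|_2$. By operator monotonicity, $h(G')+\log(1-t_0)\le-K\le h(G')$. This confines the spectrum to an interval of length $t_0(1-\log(1-t_0))\le1.6\,t_0$.

(2) and (3). Vary $G$ in the direction $\Delta$. Then $W$ has derivative $V=G'^{1/2}\Delta G'^{1/2}$. In an eigenbasis of $W$, the derivative $\dot L$ of $\log W$ has entries $\frac{\log x_i-\log x_j}{x_i-x_j}V_{ij}$, and this quotient is at most $(x_ix_j)^{-1/2}$. Hence
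\[
\|W^{1/2}\dot L\|_2^2\le\|VW^{-1/2}\|_2^2=\tau(G'\Delta G^{-1}\Delta)\le\Lambda\|\Delta\|_2^2 .
\]
So the second derivative $-\tau(V\dot L)$ of $F$ has modulus at most $\Lambda\|\Delta\|^2_2$. By the proof of (1), the mixed derivative has modulus at most $2\Lambda\log\Lambda\,\|\Delta\|_2\|\Delta'\|_2$. Since $\Lambda+2\Lambda\log\Lambda<4$, we get (2). Next, $\|G'^{1/2}W^{-1/2}\|$ and $\|G'^{-1/2}\|$ are at most $\Lambda^{1/2}$. This gives (3) in the variable $G$, and the other variable follows by taking adjoints.

(4) We use
\[
-x\log x=\int_0^\infty\big(\log(1+tx)-x\log(1+t)\big)\frac{dt}{t^2},\qquad
2=\int_0^\infty\Big(\log(1+t)-\frac t{(1+t)^2}\Big)\frac{dt}{t^2},
\]
and take determinants in the identity $(1+t)(1+tGG')=(1+tG)(1+tG')+tDD'$. Put $u=t/(1+t)$, $R=D(1-uD)^{-1}$ and $R'=D'(1-uD')^{-1}$. The quantity in (4) becomes
\[
\int_0^1\Big(\tau\log\big(1+u(1-u)RR'\big)-u(1-u)\tau(DD')\Big)\frac{du}{u^2}.
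\]
Since $\log(1+x)\le x$, this is at most $\tau(DD')\int_0^1\frac{1-u}u\big((1-uc)^{-2}-1\big)du=\tau(DD')\log\Lambda$. For the lower bound, note that $\tau(RR')-\tau(DD')\ge u\,\tau(DRR')$, while
\[
\tau((RR')^2)\le\tau(R^2R'^2)\le c\Lambda^2\tau(DRR')\le2\tau(DRR').
\]
The integrand is thus nonnegative, by $\log(1+x)\ge x-x^2/2$.
\end{proof}

Let $F_0$ be the common value of $F(G_x,G_y')$ for words with $x_1\perp y_1$. Such a pair arises from a word in $H_k$, so $\tau(G_xG'_y)=Z$ by \eqref{iso}. Every word in $H_k$ therefore gives the value $\mc E_0:=F_0-2Z$ of $\mc E$. Put $z=\tau((1-G_x)(1-G'_y))$. From \eqref{D}, Lemma \ref{words}(3) and Jensen's inequality we get
\begin{equation}\label{Z}
\begin{gathered}
0\le z\le t_0^2q^3/N\le0.0112/N,\qquad Z=1-\tau(D)-\tau(D')+z\ge0.708,\\
\mc E_0\le-Z\log Z\le0.245 .
\end{gathered}
\end{equation}
We also record that, since $1-W=D'+G'^{1/2}DG'^{1/2}$,
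\begin{equation}\label{var}
\tau((1-W)^2)\le\tau(D^2)+\tau(D'^2)+2\tau(DD').
\end{equation}

\subsection{Inputs of rank one}\label{rankone}
Fix unit vectors $\eta\in H_a$ and $\zeta\in H_b$. We do not assume that $\kb\eta\zeta$ lies in $H_k$. The squared norm of its contraction at the legs $a,a+1$ is
\[
\vartheta=\Tr(\rho_1\rho_1').
\]
If $a=0$ or $b=0$, we set the missing state equal to $0$. For a word $x$ of length $j\le n$ put $\pi(x)=\langle x|\rho_j|x\rangle$, and define $\pi'$ similarly.

We choose a framed tree as follows. The basis at the root diagonalizes $\rho_1-\rho_1'$. At a vertex $x$ of length $j\geq1$, the children diagonalize $\Pi_x^{j+1}\rho_{j+1}\Pi_x^{j+1}$ if $\pi(x)\ge\pi'(x)$, and $\Pi_x^{j+1}\rho'_{j+1}\Pi_x^{j+1}$ otherwise. If only one of $n,n'$ exceeds $j$, we use the corresponding state. If neither does, we use any basis.

The values of $\pi$ on the children of $x$ add up to at most $\pi(x)$. So we can choose a random vertex $\mathsf x$ of length $n$ whose probability $\bar\pi(x)$ of extending $x$ is at least $\pi(x)$ for every $x$. Necessarily $\bar\pi=\pi$ in length one. With sums over the vertices of length $j$, put
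\[
\bar\rho_j=\sum\bar\pi(x)\kb xx,\qquad\delta_j=1-\sum\pi(x)^2,\qquad\ell_j=1-\sum\pi(x),
\]
and let
\[
\bar G=\E\,G_{\mathsf x}=\sum_{j=0}^n(-1)^jc_j\sigma(\bar\rho_j),\qquad\Delta=G-\bar G,\qquad\Gamma=\sum_{j=1}^nw_j\delta_j .
\]
Define the primed objects in the same tree, using an independent random vertex $\mathsf y$. Let $\gamma=\sum_{|u|=1}\pi(u)\pi'(u)$ be the probability that $\mathsf x_1=\mathsf y_1$.

A vertex $x$ maximizing $\pi$ in length $s$ has $1-\pi(x)\le\delta_s$. For this vertex, Lemma \ref{words}(2) gives
\begin{equation}\label{leak}
1-\Tr(\rho_j\Pi_x^j)\le2N\delta_s\quad(j>s),\qquad\ell_{s+1}\le1-\Tr(\rho_{s+1}\Pi_x^{s+1})\le N\delta_s .
\end{equation}
Note also that $\ell_1=\delta_0=0$.

\begin{proposition}\label{prod}
With this notation, the following inequalities hold, as does the primed version of the first.
\begin{align}
\|\Delta\|_2&\le0.415\sqrt{\vartheta/N}+0.088\sqrt\Gamma,\label{pa}\\
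F(G,G')-F_0&\ge0.2(\Gamma+\Gamma')-2\big(\|\Delta\|_2^2+\|\Delta'\|_2^2\big)-0.07\,\vartheta/N,\label{pb}\\
F(G,G')-F_0&\ge-0.0023.\label{pc}
\end{align}
\end{proposition}

\begin{proof}
{\it Step 1: the size of $\Delta$.} The matrices $\rho_1,\rho_1'$ have the same off-diagonal part in the root basis. Hence $\|\rho_1-\bar\rho_1\|_\HS^2=\vartheta-\gamma$, and in particular $\gamma\le\vartheta$.

For $j\ge2$, let $x$ maximize $\pi$ in length $j-1$. Put $\Pi=\Pi_x^j$ and $\beta=1-\Tr\rho_j\Pi\le N\delta_{j-1}$. Let $\rho^\circ$ be the diagonal part of $\Pi\rho_j\Pi$ in the basis of children of $x$. By the choice of basis, either $\Pi\rho_j\Pi=\rho^\circ$, or
\[
\|\Pi\rho_j\Pi-\rho^\circ\|_\HS^2\le\pi(x)^2\le\pi(x)\pi'(x)\le\gamma.
\]
The rest of $\rho_j-\bar\rho_j$ has two orthogonal parts. One consists of the off-diagonal blocks of $\rho_j$ with respect to $\Pi$, and has squared norm at most $2\beta(1-\beta)$. The other is $\Pi^\perp\rho_j\Pi^\perp-(\bar\rho_j-\rho^\circ)$, a difference of positive operators of trace $\beta$, and has squared norm at most $2\beta^2$. So \eqref{hs} gives
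\[
\|\Delta\|_2\le\kappa\sqrt{\vartheta-\gamma}+\sum_{j\ge2}\sqrt{w_j}\Big(\sqrt\gamma+\sqrt{2N\delta_{j-1}}\Big).
\]
By Cauchy--Schwarz this is at most $\sqrt{0.1717\,\vartheta/N}+\sqrt{0.00762\,\Gamma}$, which proves \eqref{pa}.

{\it Step 2: the gain from concavity.} We claim that
\begin{equation}\label{gain}
F(\bar G,\bar G')\ge F_0+0.311(\Gamma+\Gamma')-0.07\,\gamma/N .
\end{equation}
Put $B=\bar G'$. We have $B\ge1-c\sum_{|u|=1}\pi'(u)\sigma(u)\ge\sum_{|u|=1}\beta_u\Pi_u$, where $\beta_u=1-c\pi'(u)$.

Let $G_{[x]}$ be the conditional mean of $G_{\mathsf x}$ given that $\mathsf x$ extends $x$. Fix $x$ of length $s-1$ with $\bar\pi(x)>0$. Let $\mathsf v$ be a random child of $x$, with law $P(v)=\bar\pi(v)/\bar\pi(x)$. The difference $F(G_{[x]},B)-\E F(G_{[\mathsf v]},B)$ is the mean relative entropy, computed with $\tau$, of $B^{1/2}G_{[\mathsf v]}B^{1/2}$ with respect to $B^{1/2}G_{[x]}B^{1/2}$.

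The operators $\beta_{v_1}B^{-1/2}\Pi_vB^{-1/2}$, indexed by the children $v$ of $x$, have sum at most $1$, so they are part of a measurement. Also $g\log(g/g')-g+g'\ge\frac12(g-g')^2$ for $g,g'\in(0,1]$. We obtain
\[
F(G_{[x]},B)-\E F(G_{[\mathsf v]},B)\ge\frac12\sum_v\beta_{v_1}\tau(\Pi_v)\operatorname{Var}\Big(\frac{\tau(\Pi_vG_{[\mathsf v]})}{\tau(\Pi_v)}\Big).
\]
The quotient equals $\sum_{j<s}(-1)^jc_j$ when $\mathsf v\ne v$. When $\mathsf v=v$ it differs from this value by at least $c_s-c_{s+1}$, because the remaining terms alternate and decrease. So its variance is at least $(1-t_1)^2c_s^2P(v)(1-P(v))$.

Put $\bar\delta_s=1-\sum_{|v|=s}\bar\pi(v)^2$, so that $\delta_s-2\ell_s\le\bar\delta_s\le\delta_s$. Multiply the last display by $\bar\pi(x)$ and sum over $x$. By Lemma \ref{words}(1) and \eqref{leak}, the total gain in length $s$ is at least
\begin{align*}
0.314\,w_s\sum_{|v|=s}\beta_{v_1}\bar\pi(v)(1-P(v))&\ge0.314\,w_s(\bar\delta_s-\bar\delta_{s-1}-c\gamma)\\
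&\ge0.314\,w_s\big(\delta_s-(2N+1)\delta_{s-1}-c\gamma\big).
\end{align*}
Since $(2N+1)qt_1^2\le0.009$, summing over $s$ gives
\[
F(\bar G,\bar G')\ge\E F(G_{\mathsf x},\bar G')+0.311\,\Gamma-0.03\,\gamma/N.
\]
Now repeat the argument in the second variable, with $B=G_{\mathsf x}$ and $\beta_u=1-c\,\mathbf 1_{u=\mathsf x_1}$, and average over $\mathsf x$. This gives
\[
F(\bar G,\bar G')\ge\E F(G_{\mathsf x},G'_{\mathsf y})+0.311(\Gamma+\Gamma')-0.06\,\gamma/N .
\]
If $\mathsf x_1\ne\mathsf y_1$, then $F(G_{\mathsf x},G'_{\mathsf y})=F_0$. The values $F(G_x,1)$ and $F(1,G_y')$ do not depend on the words, by Lemma \ref{tree}(3). So if $\mathsf x_1=\mathsf y_1$, Lemma \ref{calc}(4) still gives $F(G_{\mathsf x},G'_{\mathsf y})\ge F_0-z\log\Lambda\ge F_0-0.0067/N$. This proves \eqref{gain}.

{\it Step 3: the linear term.} Let $K=K(\bar G,\bar G')\in\mc A_r$. We claim that
\begin{equation}\label{lin}
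|\tau(K\Delta)|\le\sum_{j\ge1}c_j\,|\tau(K\sigma(\rho_j-\bar\rho_j))|\le0.111\,\Gamma .
\end{equation}
The term $j=1$ vanishes, since $\Tr_{>1}K$ is diagonal in the root basis by Lemma \ref{tree}(1).

Let $K^{(s)}\in\mc A_s$ be obtained from $K$ by dropping the terms of index greater than $s$ from both $\bar G$ and $\bar G'$. The truncated operators still lie between $1-t_0$ and $1$, and $K^{(0)}=1$. For fixed $j\ge2$, write $K=1+L_1+\dots+L_{j-1}$, where
\[
L_s=K^{(s)}-K^{(s-1)}\quad(s\le j-2),\qquad L_{j-1}=K-K^{(j-2)}.
\]
In the difference defining $L_s$, each argument of $K$ changes by at most $\bar c_s$ in norm. By Lemma \ref{calc}(1), the spectrum of $L_s$ lies in an interval of length $o_s\bar c_s$, where $o_1=1.6$ and $o_s=11\ge2(\Lambda^2+2\Lambda\log\Lambda)$ for $s\ge2$. The spectrum of $d_r^{-1}\Tr_{>j}L_s$ on $H_j$ then lies in an interval of length $o_s\bar c_s/d_j$.

Consider the mutually orthogonal projections $\Pi_x^j$, where $|x|=s$ if $s\le j-2$, and $|x|=j$ if $s=j-1$. By Lemma \ref{tree}(1), $\Tr_{>j}L_s$ is a scalar on each of their ranges. The state $\bar\rho_j$ is supported on their sum, and $\Tr\bar\rho_j\Pi_x^j=\bar\pi(x)\ge\Tr\rho_j\Pi_x^j$. So the spectral distributions of $\Tr_{>j}L_s$ in the states $\rho_j$ and $\bar\rho_j$ have total variation distance at most $1-\sum_x\Tr\rho_j\Pi^j_x$. By \eqref{leak},
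\[
|\tau(L_s\sigma(\rho_j-\bar\rho_j))|\le2N\delta_s\,o_s\bar c_s/d_j,
\]
with $N$ in place of $2N$ if $j=s+1$. Multiply by $c_j$ and sum over $s<j\le n$. The resulting coefficient of $w_s\delta_s$ is at most
\[
\frac{o_s}{0.95}\,Nq\,t_s\Big(1+\frac{2qt_2}{1-qt_2}\Big)\le0.111 .
\]
This proves \eqref{lin}, and the same bound holds in the second variable.

{\it Step 4: conclusion.} Inequality \eqref{pb} follows from \eqref{gain}, \eqref{lin} and Lemma \ref{calc}(2). Apply \eqref{pa} and \eqref{pb} with $b$ replaced by $0$, so that $\vartheta=0$. We get $F(G,1)\ge F(G_x,1)$, and likewise $F(1,G')\ge F(1,G'_y)$. Lemma \ref{calc}(4) now yields $F(G,G')\ge F_0-z\log\Lambda$, and \eqref{pc} follows.
\end{proof}

\subsection{Inputs of higher rank}
Let $X\in H_k$ be a unit vector whose rank, as an operator $H_b\to H_a$, is at least two. In particular $a,b\geq1$. Take a singular value decomposition $X=\sum_i\sqrt{\mu_i}\,\kb{\eta_i}{\zeta_i}$ with $\mu_1$ largest, and put
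\[
\mu=\mu_1=1-\eps,\qquad\eta=\eta_1,\qquad\zeta=\zeta_1,\qquad X_0=\kb\eta\zeta,\qquad X=\sqrt\mu\,X_0+X_1 .
\]
We write $Y,Y_0,Y_1$ for the images of $X,X_0,X_1$, and use the notation of Section \ref{rankone} for $\eta,\zeta$. The contraction at the legs $a,a+1$ has norm $\sqrt N$ and kills $X$. Since $\|X_0-\sqrt\mu X\|_\HS^2=\eps$, we get
\begin{equation}\label{theta}
\vartheta\le N\eps .
\end{equation}

Put $\omega=\|Y_0\|_2^2-Z=\tau(DD')-z$. By \eqref{iso}, $\tau(Y_1^*Y_0)=-\sqrt\mu\,\omega$ and $\|Y_1\|_2^2=Z\eps+\mu\omega$. Left multiplication by $p_l$ and right multiplication by $p_m$ are commuting projections. They remove the fractions $\tau(D)$ and $\tau(D')$ of $\|X_1\otimes1\|_2^2=\eps$. Hence $(1-2q^2)\eps\le\|Y_1\|_2^2\le(1-\tau(D))\eps$, and with \eqref{Z} we obtain
\begin{equation}\label{omega}
\|Y_1\|_2^2\ge0.708\,\eps,\qquad\mu\omega\le0.146\,\eps .
\end{equation}

Let $Q,Q'$ be the projections onto the ranges of $S_\eta,S_\zeta$. They are the left and right supports of $Y_0$. Consider the row $U=(\sqrt{\mu_i}S_\eta^*S_{\eta_i})_{i\ge2}$ and the column $V=(S_{\zeta_i}^*S_\zeta)_{i\ge2}$, so that
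\[
C:=S_\eta^*Y_1S_\zeta=UV.
\]
As $\eta_i\perp\eta$, formulas \eqref{gram} and \eqref{hs} give $\|U\|_2\le(\kappa+\sum_{j\ge2}\sqrt{w_j})\sqrt\eps\le0.2482\sqrt\eps$. Since $\sum_iS_{\zeta_i}S_{\zeta_i}^*\le1$, we have $\|S_\eta^*Y_1\|_2\le\|U\|_2$ and $V^*V\le G'-G'^2$. Thus $\|V\|\le\frac12$ and $\|VG'^{-1/2}\|^2\le c$. Using $Q=S_\eta G^{-1}S_\eta^*$ and symmetry, we find
\begin{equation}\label{blocks}
\|QY_1\|_2^2,\ \|Y_1Q'\|_2^2\le0.112\,\eps,\qquad\|QY_1Q'\|_2\le0.224\sqrt\eps,\qquad\|C\|_2\le0.1241\sqrt\eps .
\end{equation}

\begin{lemma}\label{central}
Let $I=\operatorname{Re}\tau\big(Y_1^*Y_0\log(Y_0^*Y_0)\big)=\operatorname{Re}\tau\big(C^*\log(G'G)\big)$. Then
\[
\mc E(Y)-\mc E_0\ge\mu\big(F(G,G')-F_0\big)-2\sqrt\mu\,I+\eps\,g(\eps),
\]
where $g(\eps)=0.484\log(1/\eps)+0.127-0.854\,\eps$.
\end{lemma}

\begin{proof}
We adapt the usual proof of Klein's inequality. The function $\psi(s)=-s^2\log s^2$ is $C^1$, and $\psi(s)+3s^2$ is convex on $[-1,1]$. So $\psi(s)-\psi(t)-\psi'(t)(s-t)$ is at least $-3(s-t)^2$, and it equals $\psi(s)$ when $t=0$.

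Let $\mathbf Y=\left(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\right)$, and let $\mathbf A$ be the same dilation of $\sqrt\mu\,Y_0$. The support of $\mathbf A$ is $\mathbf Q=Q\oplus Q'$. Expanding in the spectral projections of $\mathbf Y$ and $\mathbf A$ gives
\[
\tau\big(\psi(\mathbf Y)-\psi(\mathbf A)-\psi'(\mathbf A)(\mathbf Y-\mathbf A)\big)\ge-3\|(\mathbf Y-\mathbf A)\mathbf Q\|_2^2+\tau(\mathbf Q^\perp\psi(\mathbf Y)).
\]
From $XX^*\le(1-\eps)\kb\eta\eta+\eps$, and the same bound for $X^*X$, we get $\mathbf Y^2\le\mathbf Q+\eps\mathbf Q^\perp$. Apply operator monotonicity to $\log(\mathbf Y^2+t)$, multiply by $\mathbf Y$ on both sides, and let $t\to0$. This gives $\psi(\mathbf Y)\ge\log(1/\eps)\mathbf Y\mathbf Q^\perp\mathbf Y$. By \eqref{omega} and \eqref{blocks}, $\|Q^\perp Y_1Q'^\perp\|_2^2\ge0.484\,\eps$. Dividing the last display by two, we obtain
\[
\mc E(Y)\ge\mc E(\sqrt\mu\,Y_0)-2\sqrt\mu\,I+2\mu\omega(1+\log\mu)-0.336\,\eps+0.484\,\eps\log(1/\eps).
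\]
Now $\mc E(\sqrt\mu\,Y_0)=\mu\mc E(Y_0)-(Z+\omega)\mu\log\mu$ and $\mc E(Y_0)+2\omega=F(G,G')-F_0+\mc E_0$. So the first and third terms on the right add up to
\[
\mc E_0+\mu(F(G,G')-F_0)-\eps\mc E_0+(\mu Z-\mu\omega)\log(1/\mu).
\]
We have $Z-\omega=2Z-\|Y_0\|_2^2\ge0$ and $\log(1/\mu)\ge\eps$. The claim follows from \eqref{Z} and \eqref{omega}.
\end{proof}

The obvious bound on $I$ has order $\sqrt\eps$. The tree gives a better one.

\begin{lemma}\label{cross}
We have
\[
2\sqrt\mu\,I\le0.804\,\eps+0.61\sqrt\eps\,\big(\|\Delta\|_2+\|\Delta'\|_2\big)+0.18\sqrt\eps\,\big(\sqrt\Gamma+\sqrt{\Gamma'}\big).
\]
\end{lemma}

\begin{proof}
Put $L=\log(\bar G'\bar G)+\log\Lambda\in\mc A_r$. Then $\|L\|\le\Lambda^{1/2}\log\Lambda\le0.8$. Since $\tau(C^*)=-\sqrt\mu\,\omega$, Lemma \ref{calc}(3), \eqref{omega} and \eqref{blocks} give
\[
2\sqrt\mu\,I\le0.174\,\eps+0.61\sqrt\eps\,\big(\|\Delta\|_2+\|\Delta'\|_2\big)+2|\tau(C^*L)| .
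\]
By Lemma \ref{jw}, and with the notation of Lemma \ref{tree}(2),
\[
\tau(C^*L)=\sum_{j,j'\ge1}(-1)^{j+j'}c_jc'_{j'}\langle X_1|M_{jj'}X_0\rangle .
\]
The terms with $j=0$ or $j'=0$ are absent because $X_1^*\eta=0$ and $X_1\zeta=0$. We have $\|E'_{j'}\|\le d_{j'}$ and $(\iota\otimes\tau)(E_j)\le1/d_j$. Hence, for any $X'$,
\[
\|E_j^{1/2}(X'\otimes L)E_{j'}'^{1/2}\|_2\le\|L\|(d_{j'}/d_j)^{1/2}\|X'\|_\HS,
\]
and the same holds with $1$ in place of $L$. By Cauchy--Schwarz and symmetry,
\[
\|M_{jj'}\|\le0.8\min\{d_j/d_{j'},\,d_{j'}/d_j\}.
\]

Fix $j,j'$. For vertices $x,y$ of these lengths, let $\eta_x$ be the component of $\eta$ ending in $x^\dagger$, and let $\zeta_y$ be the component of $\zeta$ ending in $y^\dagger$. Their squared norms are $\pi(x)$ and $\pi'(y)$. We split
\[
X_0=\sum_{x_1\ne y_1}\kb{\eta_x}{\zeta_y}+R_{jj'},\qquad\|R_{jj'}\|_\HS\le\sqrt\gamma+\sqrt{\ell_j}+\sqrt{\ell'_{j'}} .
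\]
Use $\gamma\le\vartheta\le N\eps$ and \eqref{leak}. For the three summands, bound the minimum above by $1$, $(d_{j'}/d_j)^{1/2}$ and $(d_j/d_{j'})^{1/2}$ respectively. As $\sum_j\sqrt{Nw_j\delta_{j-1}}\le0.062\sqrt\Gamma$, the remainders $R_{jj'}$ contribute to $2|\tau(C^*L)|$ at most
\[
1.6\sqrt\eps\,\Big(0.39\sqrt\eps+0.86\cdot0.062\big(\sqrt\Gamma+\sqrt{\Gamma'}\big)\Big)\le0.63\,\eps+0.09\sqrt\eps\,\big(\sqrt\Gamma+\sqrt{\Gamma'}\big).
\]

By Lemmas \ref{tree}(2) and \ref{words}(3), $M_{jj'}$ multiplies each term $\kb{\eta_x}{\zeta_y}$ of the main sum by a number $\lambda_{xy}$ with $|\lambda_{xy}|\le\lambda:=0.8\,q^2(d_jd_{j'})^{-1/2}$. Complete $\pi,\pi'$ to probability distributions by one extra point each, and put $\lambda_{xy}=0$ for all pairs not in the main sum. The span of the orthogonal components of $\eta$ is then a copy of $L^2(\pi)$, in which $\eta$ is the constant function $1$, and similarly for $\zeta$. Only the part of the function $\lambda_{xy}$ that has mean zero in each variable pairs with $X_1$. With independent copies $\tilde x,\tilde y$ of $x,y$, its squared norm is
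\[
\tfrac14\,\E\,|\lambda_{xy}-\lambda_{\tilde xy}-\lambda_{x\tilde y}+\lambda_{\tilde x\tilde y}|^2\le4\lambda^2\,\mathbb P(x\ne\tilde x)\,\mathbb P(y\ne\tilde y)\le4\lambda^2\delta_j\delta'_{j'}.
\]
Also $\sum_j\sqrt{w_j\delta_j}\le\Gamma^{1/4}\sum_jw_j^{1/4}$. So the main sums contribute to $2|\tau(C^*L)|$ at most
\[
3.2\,q^2\cdot0.611^2\sqrt\eps\,(\Gamma\Gamma')^{1/4}\le0.09\sqrt\eps\,\big(\sqrt\Gamma+\sqrt{\Gamma'}\big).
\]
Adding the contributions proves the lemma.
\end{proof}

\begin{proposition}\label{higher}
If a unit vector $X\in H_k$ has rank at least two, then $\mc E(Y(X))>\mc E_0$.
\end{proposition}

\begin{proof}
Suppose first that $\eps>0.3$. Then $\|Y\|^2\le\mu<Z$, so $\mc E(Y)\ge Z\log(1/\mu)>\mc E_0$ by \eqref{Z}.

Suppose next that $0.007\le\eps\le0.3$. Since $x\log^2x\le(1-x)^2$, inequalities \eqref{D}, \eqref{var} and \eqref{omega} give
\[
\mu\|Y_0\log(Y_0^*Y_0)\|_2^2\le\mu\big(\tfrac2{15}+2z+2\omega\big)\le0.141+0.151\,\eps .
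\]
Moreover $|I|\le\|QY_1Q'\|_2\|Y_0\log(Y_0^*Y_0)\|_2$. By Lemma \ref{central}, \eqref{pc} and \eqref{blocks},
\[
\frac{\mc E(Y)-\mc E_0}\eps\ge g(\eps)-0.448\sqrt{\frac{0.141}\eps+0.151}-\frac{0.0023}\eps .
\]
The right side is a concave function of $\log\eps$. It exceeds $0.17$ at $\eps=0.007$ and $0.09$ at $\eps=0.3$, so it is positive in between.

Finally let $0<\eps\le0.007$, so that $g(\eps)\ge2.52$. Combining Lemmas \ref{central} and \ref{cross} with \eqref{pb} and \eqref{theta} gives
\begin{align*}
\mc E(Y)-\mc E_0\ge{}&1.646\,\eps+0.198(\Gamma+\Gamma')-0.18\sqrt\eps\,\big(\sqrt\Gamma+\sqrt{\Gamma'}\big)\\
&-2\big(\|\Delta\|_2^2+\|\Delta'\|_2^2\big)-0.61\sqrt\eps\,\big(\|\Delta\|_2+\|\Delta'\|_2\big).
\end{align*}
By \eqref{pa} and \eqref{theta}, $2\|\Delta\|_2^2+0.61\sqrt\eps\,\|\Delta\|_2\le0.6\,\eps+0.2\sqrt{\eps\Gamma}+0.016\,\Gamma$. Hence
\[
\mc E(Y)-\mc E_0\ge\big(0.22\,\eps-0.38\sqrt{\eps\Gamma}+0.18\,\Gamma\big)+\big(0.22\,\eps-0.38\sqrt{\eps\Gamma'}+0.18\,\Gamma'\big).
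\]
This is positive, because $0.38^2<4\cdot0.22\cdot0.18$.
\end{proof}

We can now describe the least entangled vectors.

\begin{theorem}\label{main}
Let $N\ge3$, and let $(k,l,m)=(a+b,a+r,b+r)$ be any admissible triple. Put $n=\min\{a,r\}$ and $n'=\min\{b,r\}$. A unit vector $\xi\in H_k$ minimizes the entanglement entropy of $\alpha_k^{l,m}(\xi)$ if and only if it factors as
\[
\xi=\xi_L\otimes u_1\otimes\cdots\otimes u_{n+n'}\otimes\xi_R,\qquad\xi_L\in H_1^{\otimes(a-n)},\quad u_i\in H_1,\quad\xi_R\in H_1^{\otimes(b-n')}.
\]
All minimizers give the same Schmidt coefficients. In particular, the alternating tensor $e_1\otimes e_2\otimes e_1\otimes\cdots$ is a minimizer.
\end{theorem}

\begin{proof}
If $r=0$, then $\alpha_k^{l,m}$ is the inclusion and the statement is clear. Let $r\ge1$. A vector of the stated form has rank one, and $(G,G')=(G_x,G_y')$ for words with $x_1\perp y_1$. By Lemma \ref{tree}(3), all such vectors give the same Schmidt coefficients, and $\mc E=\mc E_0$.

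By \eqref{ent} and Proposition \ref{higher}, a minimizer has the form $\kb\eta\zeta$. It lies in $H_k$, so $\vartheta=0$ and $\tau(GG')=Z$. Proposition \ref{prod} gives
\[
\mc E-\mc E_0=F(G,G')-F_0\ge0.18(\Gamma+\Gamma').
\]
Hence $\Gamma=\Gamma'=0$. Then $\delta_n=\delta'_{n'}=0$, so $\rho_n$ and $\rho'_{n'}$ are projections onto words. This is the stated factorization.
\end{proof}

\subsection{The multiplicity of the largest Schmidt coefficient}
The same description of the output gives the optimal form of the multiplicity theorem in \cite[Section 3]{BC18}.

\begin{theorem}\label{mult}
Let $N\ge3$, let $(k,l,m)$ be admissible with $r\ge1$, and let $\nu\in\{0,1,2\}$ be the number of nonzero entries of $(a,b)$. The maximal multiplicity of the Schmidt coefficient $1/\Theta$ among unit vectors of $\alpha_k^{l,m}(H_k)$ is exactly
\[
[r+1]_q-\nu[r]_q .
\]
It is attained by the image of every word.
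\end{theorem}

\begin{proof}
The coefficient $1/\Theta$ corresponds to the singular value $1$ of $Y(X)$. Since $\|Y(X)\|\le\|X\|$, it can occur only if $X=\kb\eta\zeta$. Its multiplicity is then the dimension of $\ker D\cap\ker D'$. By \eqref{D}, this space is $\ker\sigma(\rho_1)\cap\ker\sigma(\rho_1')$.

Suppose that $\nu=2$, and choose unit vectors $u,u'$ in the supports of $\rho_1,\rho_1'$. They are orthogonal because $\vartheta=0$. The space above is contained in $\ker S_u^*\cap\ker S_{u'}^*$, with equality if $X$ is a word. By \eqref{wenzl}, the Gram operator of $(S_u,S_{u'}):H_{r-1}\oplus H_{r-1}\to H_r$ is at least $1-2q>0$. So this intersection has dimension $d_r-2d_{r-1}$. The cases $\nu=0,1$ are the same, with fewer operators.
\end{proof}

\begin{remark}
Since $\Theta\le d_r$, these coefficients always carry total weight at least $1-2q$. For fixed $N$, the weight of the $(N-2)(N-1)^{r-1}$ coefficients found in \cite{BC18} tends to zero exponentially in $r$.
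\end{remark}

\section{Applications}\label{ap}

\subsection{Minimum output entropy of the equivariant channels}
Let $\Phi_k^{\bar l,m}$ and $\Phi_k^{l,\bar m}$ be the channels obtained from $\alpha_k^{l,m}$ by tracing out $H_l$ and $H_m$, respectively.

\begin{corollary}\label{moe}
Let $N\ge3$ and let $(k,l,m)$ be admissible. Let $x=e_1\otimes e_2\otimes\cdots$ and $y=e_2\otimes e_1\otimes\cdots$ be the alternating words of lengths $n$ and $n'$. Then
\[
H_{\min}(\Phi_k^{\bar l,m})=H_{\min}(\Phi_k^{l,\bar m})=H\big(\Theta^{-1}G_y'^{1/2}G_xG_y'^{1/2}\big).
\]
This number equals $\log\Theta$ if and only if $k=0$ or $r=0$, and it always satisfies
\[
\log[r+1]_q-\frac5{N(N^2-4)}\le H_{\min}\le\log[r+1]_q .
\]
\end{corollary}

\begin{proof}
The case $r=0$ is trivial, so let $r\geq1$. The formula follows from Theorem \ref{main}. The matrix $W=G_y'^{1/2}G_xG_y'^{1/2}$ satisfies $0<W\le1$. So $\mc E_0=0$ exactly when $W=1$, which by \eqref{D} means $k=0$. Finally, \eqref{D}, \eqref{Z} and \eqref{var} give
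\[
0\le\log d_r-H_{\min}=\tau\Big(\frac WZ\log\frac WZ\Big)\le\frac{\tau(W^2)-Z^2}{Z^2}\le\frac{\tau((1-W)^2)}{Z^2}\le\frac{2(1+q^3)t_0^2}{0.708^2N}\le\frac{5t_0^2}N.\qedhere
\]
\end{proof}

\begin{remark}
For $r=1$, the minimizing output has eigenvalues proportional to
\[
\underbrace{1,\dots,1}_{N-2},\qquad1-\frac{[l-1]_q}{[l]_q},\qquad1-\frac{[m-1]_q}{[m]_q}.
\]
\end{remark}

Theorem \ref{main} cannot be strengthened to a majorization theorem.

\begin{proposition}\label{nomaj}
For every $N\ge3$, no output of $\Phi_2^{\bar2,2}$ majorizes all other outputs.
\end{proposition}

\begin{proof}
Such an output would minimize the entropy. By strict concavity and Theorem \ref{main}, it would have the same spectrum as the output of a word.

Here $H_2$ is the space of traceless $N\times N$ matrices, and $Y(X)B=XB-N^{-1}\Tr(XB)1$. In terms of matrix units, let $X_t=e_{12}+t(e_{11}+e_{22}-2e_{33})$ for real $t$. Then $\|X_t\|_\HS^2=1+6t^2$, and $t=0$ gives a word. At $t=0$, the $N-1$ largest squared singular values of $Y(X_t)$ add up to $N-1-1/N$.

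Put $s=\sqrt{1-1/N}$ and $B=2^{-1/2}\big(e_{21}+s^{-1}(e_{22}-N^{-1}1)\big)$. The $N-1$ matrices $B,e_{23},\dots,e_{2N}$ are orthonormal in $H_2$, and a direct computation gives
\[
\|Y(X_t)e_{2j}\|_\HS^2=1+t^2,\qquad\|Y(X_t)B\|_\HS^2=1-\frac1N-\frac{2t}{Ns}+O(t^2).
\]
For small $t<0$, the sum $\lambda_1+\dots+\lambda_{N-1}$ for the input $X_t/\|X_t\|_\HS$ is therefore strictly larger than for a word.
\end{proof}

\begin{remark}
Our results concern a single use of the channel. They do not decide whether the MOE of these channels is additive under tensor products for fixed $N$.
\end{remark}

\subsection{Positive maps}
Following \cite[Section 4.2]{BC18}, for $t\geq0$ let $\Phi_t:\mc B(H_l)\to\mc B(H_m)$ be the map with Choi matrix $1-t\,\alpha_k^{l,m}(\alpha_k^{l,m})^*$. It is shown there that $\Phi_t$ is $d$-positive when $t\le\Theta/d$. The argument given there for the converse applies when $d\le(N-2)(N-1)^{r-1}$. We can now say exactly when this threshold is sharp.

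\begin{corollary}
Under the hypotheses of Theorem \ref{mult}, the largest $t$ for which $\Phi_t$ is $d$-positive equals $\Theta/d$ if $d\le[r+1]_q-\nu[r]_q$. For every larger $d$ it is strictly greater than $\Theta/d$.
\end{corollary}

\begin{proof}
A map is $d$-positive exactly when its Choi matrix is nonnegative on vectors of Schmidt rank at most $d$. The largest squared overlap of a given unit vector with a unit vector of Schmidt rank at most $d$ is $\lambda_1+\dots+\lambda_d$. So the threshold is the reciprocal of the maximum of $\lambda_1+\dots+\lambda_d$ over the unit sphere of $\alpha_k^{l,m}(H_k)$. This maximum is attained, and each $\lambda_i$ is at most $1/\Theta$. It therefore equals $d/\Theta$ exactly when $1/\Theta$ can occur with multiplicity at least $d$. Now apply Theorem \ref{mult}.
\end{proof}

\end{document}
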